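\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PP{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The FFRT property and operators of negative degree]
{The FFRT property of graded surface singularities and operators of negative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Hara and Ohkawa: if the section ring $R$ of an ample $\Q$-divisor $D$ on $\PP^1$ is not log terminal, and the characteristic $p$ divides no denominator of $D$, then $R$ does not have finite $F$-representation type (FFRT). By the pigeonhole principle, FFRT yields an $R^{p^e}$-linear endomorphism of $R$ of negative degree. Counting the zeros and poles of its leading coefficient shows that there is none. As a corollary, we decide the FFRT property also when $p$ divides a denominator.
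\end{abstract}

\maketitle


\section{Introduction}

A graded domain $R$ of characteristic $p>0$ has \emph{finite $F$-representation type} (FFRT), in the sense of Smith and Van den Bergh \cite{SVdB}, if all the modules $R^{1/p^e}$ are built from finitely many indecomposable ones by degree shifts and direct sums. Polynomial rings and their graded direct summands have this property, while cones over smooth curves of positive genus do not \cite{SVdB}.

In dimension two, the delicate case is that of the section ring $R(\PP^1,D)$ of an ample $\Q$-divisor $D$ on the projective line over an algebraically closed field $k$. An example is $k[X,Y,Z]/\langle X^2+Y^3+Z^7\rangle$, whose FFRT property was the subject of a question of Brenner (see \cite[Section 1]{TT}). Shibuta \cite{Sh} showed that this ring has FFRT for $p=2,3,7$. Hara and Ohkawa excluded all other characteristics by the following result \cite[Theorem 7.2]{HO}, of which we give a new proof.

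\begin{mainthm}[= Theorem \ref{main}]
Let $D$ be an ample $\Q$-divisor on $\PP^1$ whose coefficients have denominators prime to $p$. If $R(\PP^1,D)$ is not log terminal, then it does not have FFRT.
\end{mainthm}

The proof in \cite{HO} decomposes the Frobenius push-forwards of the structure sheaf of a root stack over $\PP^1$, whose canonical bundle has degree $\delta\ge0$. For $\delta=0$ it uses coverings by elliptic curves, constructed for four types of weights, and the results of Atiyah and Oda on vector bundles, with separate arguments for ordinary and supersingular curves. For $\delta>0$ it extends Sun's stability theorem \cite{Su} to orbifold curves. Our proof does not determine these decompositions. In return it treats all $\delta\ge0$ at once, by a computation in the ring $k(x)[t,t^{-1}]$ that needs no stacks, vector bundles or cohomology.

There are two steps. First, for $q=p^e$ the grading splits $R^{1/q}$ into $q$ nonzero pieces. If $R$ has FFRT and $q$ is large, then two of the pieces have a common summand up to a nonzero shift, and this gives a nonzero $R^q$-linear map $\phi\colon R\to R$ of degree $-d<0$. Second, we take commutators of $\phi$ with the coordinate $x$ of $\PP^1$ for as long as the result is nonzero, say $N$ times. This isolates a leading coefficient of $\phi$. We bound its order from below at each point of $\PP^1$, and the sum of these bounds is
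$$
-d\deg D\ \ge\ N\delta .
$$
Hence $\delta<0$, which means that $R$ is log terminal.

The closest earlier work is that of Mallory \cite{M}, to whom the strategy of ruling out FFRT by ruling out differential operators of negative degree is due. He obtains such operators from a theorem of Takagi and Takahashi on $D$-modules (\cite[Corollary 2.10]{TT}, \cite[Corollary 3.4]{M}); our pigeonhole argument replaces that theorem. His criterion \cite[Theorem 5.1]{M} concerns Gorenstein section rings of line bundles $L$ on a variety $X$, and requires $H^0(X,(\Sym^m\Omega_X)^\vee\otimes L^{-1})=0$ for all $m$. This fails for $X=\PP^1$, so the criterion does not reach the Main Theorem. The study of operators on a cone through their leading terms is classical in characteristic zero; see \cite{BGG}, \cite{Hs}. What we add to it is the local estimate \eqref{local}, which detects the denominators of $D$.

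Section 2 fixes notation. The two steps are carried out in Sections 3 and 4. In Section 5 we combine them, and we deduce a criterion for FFRT that holds in every characteristic (Corollary \ref{all}).


\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q$ denotes a power $p^e$ with $e\ge1$. For a domain $S$ of characteristic $p$, we write $S^q$ for its subring of $q$-th powers.

\subsection{The graded ring $R(\PP^1,D)$}
Let $K=k(x)$ be the function field of $\PP^1$, and let
$$
D=\sum_{P\in\PP^1}\frac{s_P}{r_P}\,P
$$
be a $\Q$-divisor with $\deg D>0$. Here $r_P>0$ and $s_P$ are coprime integers, so that $(r_P,s_P)=(1,0)$ for almost all closed points $P$. The ring attached to $D$ by Pinkham \cite{P} and Demazure \cite{D} is
$$
R=R(\PP^1,D)=\bigoplus_{m\ge0}H^0(\PP^1,\mathcal{O}(\lfloor mD\rfloor))\,t^m
\ \subset\ A:=K[t,t^{-1}],
$$
graded by the powers of $t$. Note that $R_m\ne0$ for all $m\gg0$.

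For a homogeneous element $ft^m$ of $A$ we put
$$
w_P(ft^m)=\ord_P(f)+\frac{ms_P}{r_P},
$$
with $w_P(0)=\infty$. Then $w_P(uv)=w_P(u)+w_P(v)$, and $w_P(u+v)\ge\min\{w_P(u),w_P(v)\}$ when $u$ and $v$ have the same degree. A rational function has as many zeros as poles, so
\begin{equation}\label{sum}
\sum_{P}w_P(u)=m\deg D\qquad\text{for }0\ne u\in A_m .
\end{equation}
A homogeneous element $u\in A$ lies in $R$ if and only if $w_P(u)\ge0$ for all $P$.

\begin{lemma}\label{denom}
Let $u\in A$ be homogeneous and let $P$ be a point with $w_P(u)\ge0$. Then $gu\in R$ for some homogeneous $g\in R$ with $w_P(g)=0$. In particular, $A$ is the localization of $R$ at its nonzero homogeneous elements.
\end{lemma}

\begin{proof}
Take an effective divisor $E\ne0$ whose support avoids $P$ and contains the finitely many points $Q$ with $w_Q(u)<0$. Choose integers $l,m>0$ such that $mD$ is integral and has the same degree as $lE$. Then $lE=\operatorname{div}(f)+mD$ for some $f\in K$, and a high power of $ft^m$ serves as $g$. The last assertion follows because each homogeneous $u$ satisfies $w_P(u)\ge0$ for some $P$.
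\end{proof}

\subsection{Log terminal singularities}
We put
$$
\delta=-2+\sum_P\Bigl(1-\frac1{r_P}\Bigr).
$$
The log terminal condition enters only through the standard criterion
\begin{equation}\label{lt}
R\text{ is log terminal}\iff\delta<0,
\end{equation}
and \cite[Theorem 7.2]{HO} is itself stated with the hypothesis $\delta\ge0$.

For convenience we recall why \eqref{lt} holds; see \cite{D}, \cite{W} and \cite[Chapter 3]{K} for background. The ring $R$ is $\Q$-factorial. The graded blowup $\pi\colon V\to\Spec R$ has a single exceptional curve $C\cong\PP^1$, with $C^2=-\deg D$. The pair $(V,C)$ is locally toric and purely log terminal, and adjunction gives $(K_V+C)\cdot C=\delta$. Hence $\pi^*K_{\Spec R}=K_V+(1+\delta/\deg D)\,C$, and $R$ is log terminal exactly when the coefficient of $C$ is less than $1$.

\subsection{The FFRT property}
The ring $R^{1/q}$ is a finitely generated $\Q$-graded $R$-module, in which the $q$-th roots of the elements of $R_m$ have degree $m/q$. Finitely generated $\Q$-graded $R$-modules satisfy the Krull--Schmidt theorem.

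\begin{definition}[\cite{SVdB}]\label{ffrt}
The ring $R$ has \emph{FFRT} if, as $q$ varies, the indecomposable graded direct summands of the modules $R^{1/q}$ fall into finitely many classes under graded isomorphism and shift of degrees by rational numbers.
\end{definition}


\section{FFRT property of $R(\PP^1,D)$ via operators}

An additive endomorphism of $R$ or of $A$ has \emph{degree $-d$} if it maps the part of degree $m$ into the part of degree $m-d$ for every $m$. The next statement is a case of \cite[Corollary 3.4]{M}, which we prove directly.

\begin{proposition}\label{pigeon}
If $R$ has FFRT, then for some $q$ there is a nonzero $R^q$-linear map $\phi\colon R\to R$ of negative degree.
\end{proposition}

\begin{proof}
Take $q$ larger than the number of classes in Definition \ref{ffrt}. For $0\le i<q$, the part of $R^{1/q}$ with degrees in $i/q+\Z$ is a graded $R$-direct summand. It is nonzero because $R_m\ne0$ for $m\gg0$, so it has an indecomposable graded summand $M_i$.

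By the choice of $q$, there are $i\ne j$ and an isomorphism $M_i\to M_j$ that is homogeneous of some degree $\alpha$. Since $\alpha\in(j-i)/q+\Z$, we have $\alpha\ne0$. Passing to the inverse isomorphism if necessary, we may assume that $\alpha<0$. The composite
$$
R^{1/q}\twoheadrightarrow M_i\longrightarrow M_j\hookrightarrow R^{1/q}
$$
is nonzero and $R$-linear. The $q$-th power isomorphism $R^{1/q}\to R$ turns it into a nonzero $R^q$-linear endomorphism of $R$ of degree $q\alpha<0$.
\end{proof}


\section{Leading coefficients: The case where $p$ divides no denominator}

In this section $\phi\colon R\to R$ is a nonzero $R^q$-linear map of degree $-d$. By Lemma \ref{denom}, it extends by localization to an $A^q$-linear map $\phi\colon A\to A$ of degree $-d$. Explicitly, $\phi(u)=\phi(g^qu)/g^q$ for any nonzero homogeneous $g\in R$ with $gu\in R$. Choosing $g$ as in that lemma, we see that for every point $P$ and every homogeneous $u\in A$,
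\begin{equation}\label{regular}
w_P(u)\ge0\ \Longrightarrow\ w_P(\phi(u))\ge0 .
\end{equation}

\subsection{The leading coefficient}
Since $A^q=k(x^q)[t^q,t^{-q}]$, we have
$$
B:=K[t^q,t^{-q}]=A^q[x].
$$
For $h\in B$ we write $h'=\partial h/\partial x$. This derivation vanishes on $A^q$. The following lemma is the usual formula for the principal symbol of a differential operator.

\begin{lemma}\label{symbol}
There are integers $N\ge0$ and $a$, and a nonzero element $c\in A_{-d}$, such that
\begin{equation}\label{key}
c\,(h')^N u=\sum_{j=0}^N\binom Nj(-h)^{N-j}\phi(h^ju)
\qquad\text{for all }h\in B\text{ and }u\in Bt^a .
\end{equation}
\end{lemma}

\begin{proof}
For $h\in B$, define operators $\lambda_h$ and $\rho_h$ on $\End_{A^q}(A)$ by $(\lambda_h\psi)(u)=h\psi(u)$ and $(\rho_h\psi)(u)=\psi(hu)$, and put $\Delta_h=\rho_h-\lambda_h$. These operators generate a commutative ring, and $\lambda_h=\rho_h$ for $h\in A^q$. In particular $\Delta_x^q=\rho_{x^q}-\lambda_{x^q}=0$, so there is a largest $N\ge0$ with
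$$
\sigma:=\Delta_x^N\phi\ne0 .
$$
The map $\sigma$ has degree $-d$, because $x$ has degree $0$. It is $B$-linear, because $\Delta_x\sigma=0$ and $B=A^q[x]$. The powers of $t$ generate $A$ over $B$, so $\sigma(t^a)\ne0$ for some $a$. Put $c=\sigma(t^a)/t^a$. Then $\sigma(u)=cu$ for all $u\in Bt^a$.

Now write $h\in B$ as $H(x)$, where $H$ is a polynomial over $A^q$. Then
$$
\Delta_h=H(\lambda_x+\Delta_x)-H(\lambda_x)\equiv\lambda_{h'}\Delta_x\pmod{\Delta_x^2}.
$$
As $\Delta_x^{N+1}\phi=0$, it follows that $(h')^N\sigma=\Delta_h^N\phi=(\rho_h-\lambda_h)^N\phi$. Evaluating at $u$ gives \eqref{key}.
\end{proof}

\subsection{Zeros and poles}
At each point we now substitute two monomials in \eqref{key}.

\begin{proposition}\label{bound}
Suppose that $p$ divides no $r_P$, and let $N$ be as in Lemma \ref{symbol}. Then $-d\deg D\ge N\delta$.
\end{proposition}

\begin{proof}
Let $a$ and $c$ be as in Lemma \ref{symbol}. Fix a point $P$, and write $r=r_P$ and $s=s_P$. Let $z=x-x(P)$ if $P\ne\infty$, and $z=1/x$ if $P=\infty$. Since $r$ is prime to $qs$, there are integers $i$ and $m$ with
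\begin{equation}\label{bezout}
ir+mqs=1 .
\end{equation}
Put
$$
h=z^it^{qm}\in B,\qquad u=h^{-as}t^a\in Bt^a .
$$
Then $w_P(h)=1/r$ and $w_P(u)=0$. The terms on the right of \eqref{key} are homogeneous of the same degree, and by \eqref{regular} each of them has $w_P\ge0$. Therefore
$$
w_P(c)+Nw_P(h')\ge0 .
$$
We have $h'=ih/z$ if $P\ne\infty$, and $h'=-ihz$ if $P=\infty$. Moreover $i\ne0$ in $k$, by \eqref{bezout}. Thus $w_P(h')$ equals $1/r-1$ in the first case and $1/r+1$ in the second, and we obtain
\begin{equation}\label{local}
w_P(c)\ \ge\
\begin{cases}
N(1-1/r_P) & \text{if }P\ne\infty,\\
N(1-1/r_P)-2N & \text{if }P=\infty.
\end{cases}
\end{equation}
Neither $c$ nor $N$ depends on $P$. Summing over all $P$, we get $-d\deg D$ on the left by \eqref{sum}, and $N\delta$ on the right.
\end{proof}

\begin{remark}
In the language of \cite{HO}, the inequalities \eqref{local} say that $c\,(\partial/\partial x)^{\otimes N}$ is a nonzero section of $\omega_{\mathfrak C}^{-N}\otimes L^{-d}$, where $\mathfrak C$ is the orbifold curve and $L$ is the line bundle defined by $D$. The monomial $h$ takes the place of a local coordinate on $\mathfrak C$. The hypothesis on $p$ is used only to solve \eqref{bezout}.
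\end{remark}


\section{The main theorem and concluding remarks}

\begin{theorem}\label{main}
Suppose that $R=R(\PP^1,D)$ is not log terminal, that is, $\delta\ge0$, and that $p$ divides no $r_P$. Then $R$ does not have FFRT.
\end{theorem}

\begin{proof}
If $R$ had FFRT, Proposition \ref{pigeon} would give a nonzero $R^q$-linear endomorphism of $R$ of degree $-d<0$. Proposition \ref{bound} would then give $0>-d\deg D\ge N\delta\ge0$, which is absurd.
\end{proof}

The proof of the Main Theorem is now complete. We end with a consequence for the characteristics that it leaves out. Let $\bar r_P$ be the largest divisor of $r_P$ prime to $p$, and put
$$
\bar\delta=-2+\sum_P\Bigl(1-\frac1{\bar r_P}\Bigr).
$$
For the ``if'' part of the corollary, and nowhere else, we quote the following fact. It is \cite[Corollary 3.4 and Theorem 4.2]{HO}, and rests on \cite{CB}.
\begin{enumerate}
\item[$(*)$] If $\delta<0$, then $R(\PP^1,D)$ has only finitely many indecomposable finitely generated graded reflexive modules, up to isomorphism and shift.
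\end{enumerate}
The proof combines Theorem \ref{main} with the direct summand argument of \cite{SVdB} and the Frobenius sandwich argument of \cite{Sh}. The case where all denominators equal $p$ is \cite[Proposition 7.3]{HO}.

\begin{corollary}\label{all}
In any characteristic $p>0$, the ring $R=R(\PP^1,D)$ has FFRT if and only if $\bar\delta<0$.
\end{corollary}

\begin{proof}
Choose a power $q_0$ of $p$ such that the denominators of $q_0D$ are the $\bar r_P$. The Veronese subring $S=\bigoplus_m R_{q_0m}$ is $R(\PP^1,q_0D)$ with its degrees rescaled. We have finite graded extensions
$$
S\subset R\subset T:=S^{1/q_0},
$$
and $S$ is a graded $S$-direct summand of $R$.

Suppose that $R$ has FFRT, and let $M_1,\dots,M_n$ represent the classes in Definition \ref{ffrt}. Each $S^{1/q}$ is a graded $S$-direct summand of $R^{1/q}$. By the Krull--Schmidt theorem, its indecomposable summands are shifts of the finitely many indecomposable $S$-summands of $M_1,\dots,M_n$. So $S$ has FFRT, and Theorem \ref{main} applied to $q_0D$ gives $\bar\delta<0$.

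Conversely, suppose that $\bar\delta<0$. Then $(*)$ applies to $T$, which is isomorphic to $R(\PP^1,q_0D)$ as a graded ring. For $q\ge q_0$, the normal domain $R^{1/q}$ is a finite extension of $T$, and hence a reflexive $T$-module. So it is a direct sum of shifts of graded $T$-modules from a finite list independent of $q$. Each module in the list is finitely generated over $R$, and is therefore a finite direct sum of indecomposable graded $R$-modules. The powers $q<q_0$ contribute only finitely many further summands. Thus $R$ has FFRT.
\end{proof}

\begin{example}
Brenner's ring $k[X,Y,Z]/\langle X^2+Y^3+Z^7\rangle$ is $R(\PP^1,D)$ with $D=\frac12(\infty)-\frac13(0)-\frac17(1)$. Here $\bar\delta=\delta=1/42$ for $p\ne2,3,7$, and $\bar\delta<0$ for $p=2,3,7$. We recover the answer given by \cite{Sh} and \cite{HO}: this ring has FFRT exactly when $p=2$, $3$ or $7$.
\end{example}

\begin{example}
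It is not enough for FFRT that $p$ divide a denominator. If the denominators of $D$ greater than $1$ are $2,3,35$, then $R(\PP^1,D)$ has FFRT for $p=7$, where $\bar\delta=-1/30$, but not for $p=5$, where $\bar\delta=1/42$.
\end{example}


\end{document}
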